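\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Psg}{\mathcal{P}^{\mathrm{sg}}}
\newcommand{\Pcov}{\mathcal{P}^{\mathrm{cov}}}
\newcommand{\Pvar}{\mathcal{P}^{\mathrm{var}}}
\newcommand{\Nsg}{N_{\mathrm{sg}}}
\newcommand{\Nvar}{N_{\mathrm{var}}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{Instance-optimal confidence sets for the best model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence sets for the index of the smallest mean of a distribution on $\R^d$. Kim and Ramdas found the minimax separation rate over all mean vectors whose confusion set has a given size. We remove the worst case over means. For \emph{every} mean vector, in every dimension, we determine up to constant factors how many observations are needed to exclude a suboptimal index. For sub-Gaussian data the answer is an extremal problem for nonnegative polynomials, and one test attains it for all mean vectors. This implies the earlier rate and can improve on the earlier test by a factor $\log d$ in sample size. For data with finite variances and arbitrary dependence, the answer is given by a scalar inequality. It is attained by a dimension-agnostic test that does not know the variances. Finally, we prove that no dimension-agnostic test attains the sub-Gaussian answer for all mean vectors.
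\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_{2n}$ be independent draws from a distribution $P$ on $\R^d$, $d\ge2$, with mean $\mu$. Write $\mu_\star=\min_k\mu_k$ and $\Theta=\{k:\mu_k=\mu_\star\}$. If $X_{ik}$ is the loss of model $k$ on test point $i$, then $\Theta$ is the set of best models. A confidence set for $\Theta$ amounts to a test, for each $r\in[d]$, of
\[
H_0:r\in\Theta\qquad\text{versus}\qquad H_1:r\notin\Theta .
\]
\citet{KR25} choose one competitor of $r$ on half of the data and compare it with $r$ by a $t$-test on the other half. Their test is \emph{dimension-agnostic} (DA): under a Lindeberg-type condition on the pairwise differences, it has asymptotic level $\alpha$ however $d$ grows. To describe its power they fix $C_n\to\infty$ and introduce the confusion set
\[
\mathbb{C}_r=\bigl\{k\ne r:\ (\mu_r-\mu_\star)/2\le\mu_k-\mu_\star\le C_n\sqrt{\log(d)/n}\bigr\}.
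\]
Their main result (Theorems 3.1 and 3.3 there) is that, over sub-Gaussian distributions with $|\mathbb{C}_r|=\tau$, the minimax separation rate for $\mu_r-\mu_\star$ is $\sqrt{(1\vee\log\tau)/n}$.

This is still a worst case over very different mean vectors. It ignores how many models beat $r$ and how the others are spread out. Indeed, the authors suggest in their conclusion that power may be gained when several indices attain the minimum. We ask what is possible at each individual mean vector.

\paragraph{Formal (dual) goal.}
Fix $\sigma>0$ and consider the classes $\Psg\subset\Pcov\subset\Pvar$ defined respectively by
\[
\E e^{\langle v,X-\mu\rangle}\le e^{\sigma^2\|v\|_2^2/2}\ \text{ for all }v,\qquad
\mathrm{Cov}(X)\preceq\sigma^2I,\qquad
\max_k\mathrm{Cov}(X)_{kk}\le\sigma^2 .
\]
The first and third are the classes of \citet{KR25}. For a class $\mathcal P$, let $\mathcal P_0$ consist of its members with $r\in\Theta$. Let $\mathcal P[\mu]$ consist of its members whose mean is obtained from $\mu$ by permuting the coordinates other than $r$. We want the smallest $n$ at which a valid test can have power $1-\beta$ throughout $\mathcal P[\mu]$, and a single test that achieves this for all $\mu$. The permutations only rule out tests that are told where the better models are. They make no difference to a test that treats the competitors symmetrically.

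\paragraph{Formal (primal) goal.}
Equivalently, we want a set $\wh\Theta$ with $P(r\in\wh\Theta)\ge1-\alpha$ for each $r\in\Theta$ that excludes each $r\notin\Theta$ as early as any such set can, up to a constant factor in $n$.

\paragraph{Related work.}
The closest work is \citet{KR25}, which builds on \citet{KR24}. \citet{TK25} proved validity of a similar split procedure in parallel. \citet{ZLL24} compare $r$ with an exponentially weighted average of its competitors and also bound the power through a confusion set. Earlier procedures include those of \citet{G65} and \citet{HLN11}. The hypothesis $H_0$ is a system of moment inequalities, for which \citet{CCK19} obtain the global rate $\sqrt{\log(d)/n}$. We know of no earlier matching bounds for this problem at every mean vector. Benchmarks defined by permutations of a fixed parameter are classical in compound decision theory; see \citet{W21}.

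It is well known that many weak effects can be detected before any one can be located \citep{B02,DJ04,BVJ20}. In particular, the quantity $\log(2+m/q^2)$ in Proposition~\ref{prop:examples} is familiar from sparse detection against a simple null. Our null is composite, so the inferior models can also conceal the superior ones.

We borrow several tools. Unbiased moment estimates for a population of parameters appear in \citet{TKV17}. The duality between moment matching and polynomials is standard in minimax theory \citep{LNS99,CL11}. We compare permutation mixtures with product measures by an inequality of \citet{HNW24}. Our robust mean estimator uses the interval intersection device of \citet{DLLO16}.

\paragraph{Our contributions.}
\begin{itemize}
\item[(i)] \emph{Sub-Gaussian data.} We identify the sample complexity $\Nsg(\mu)$ for all $\mu$ and $d$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The test uses $\sigma$ and is valid over $\Psg_0$ in finite samples. The result extends to $\Pcov$ when $n\ge3\log d$.
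\item[(ii)] \emph{Finite variances.} We identify the sample complexity $\Nvar(\mu)$ over $\Pvar$ for all $\mu$ and $d$ (Theorems~\ref{thm:varupper} and~\ref{thm:varlower}). The test does not use $\sigma$ and has the same validity guarantee as that of \citet{KR25}.
\item[(iii)] \emph{The price of DA validity.} No DA test has the power in (i) for all $\mu$ (Theorem~\ref{thm:price}).
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:test} defines the sub-Gaussian test and Section~\ref{sec:power} shows that it is optimal. Section~\ref{sec:robust} treats heavy tails, Section~\ref{sec:price} gives the impossibility result, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{app}.

\paragraph{Notation.}
The standardized gaps are $\delta_k=(\mu_r-\mu_k)/\sigma$, so $\delta_r=0$ and $\delta_k>0$ means that $k$ beats $r$. Unrestricted sums over $k$ include $r$. The mean of the second half of the data is $\overline X^{(2)}$. For a polynomial $p$ we put
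\[
\|p\|=\sup_{z}|p(z)|e^{-|z|^2},\qquad \|p\|_*=\sup_z|p(z)|e^{-2|z|^2},
\]
with suprema over complex $z$. The standard normal density is $\phi$. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change between appearances.

\section{Weighted moment argmin test}\label{sec:test}

\subsection{The procedure}

Under $H_0$ all gaps are nonpositive. A polynomial that is nonpositive on a left half-line containing them therefore has a nonpositive weighted sum over the gaps. We estimate all such sums at once, without trying to locate a better model. Let $K$ be a large constant and $\nu=n/K$. If $n\le K$, the test $\psi_K$ accepts. Otherwise it has two steps.
\begin{enumerate}
\item \textbf{Weighting.} From the second half compute $\wh\theta_k=\sqrt\nu\,(\overline X^{(2)}_r-\overline X^{(2)}_k)/\sigma$ and
\[
\wh w_k=\exp\bigl(400\,\wh\theta_k|\wh\theta_k|\bigr),\qquad
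\wh M=\sum_ke^{-2\wh\theta_k^2},\qquad
T=\sum_{k:\wh\theta_k>0}\wh w_k^{\,8}.
\]
\item \textbf{Inference.} For $i\le n$ put $Y_{ik}=\sqrt\nu\,(\overline X^{(2)}_r-X_{ik})/\sigma$. For a real polynomial $g(x)=\sum_{j=0}^ng_jx^j$ put
\[
\wh L(g)=\sum_{j=0}^ng_j\sum_k\wh w_kU_{jk},\qquad
U_{jk}=\binom nj^{-1}\sum_{S\subseteq[n],\,|S|=j}\ \prod_{i\in S}Y_{ik}.
\]
Reject if $T>6\wh M$, or if $\wh L(g)>\|g\|_*\wh M^{1/2}$ for some such $g$ with $g\le0$ on $(-\infty,1/20]$.
\end{enumerate}
The weights suppress clearly inferior models, and $\wh M$ counts the models that are close to $r$. The statistic $T$ detects large positive gaps, which would otherwise inflate the variance of $\wh L$.

\subsection{Finite-sample validity}

\begin{theorem}\label{thm:valid}
For every $\alpha\in(0,1)$ there is $K_\alpha$ such that, for $K\ge K_\alpha$ and all $n$ and $d$,
\[
\sup_{P\in\Psg_0}P(\psi_K=1)\le\alpha .
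\]
\end{theorem}

\section{Power analysis}\label{sec:power}

For $\nu\ge1$ write $\theta_k=\sqrt\nu\,\delta_k$ and $M=\sum_ke^{-\theta_k^2}\ge1$. A \emph{$\nu$-certificate} is a polynomial $p$ of degree at most $\nu$, nonnegative on $\R$, such that
\begin{equation}\label{eq:cert}
\sum_{k:\theta_k>1}p(\theta_k)e^{\theta_k^2}\;>\;\sum_kp(\theta_k)e^{-\theta_k^2}+\|p\|\sqrt M .
\end{equation}
The left side is the evidence against $r$. The first term on the right is the masking by other models, and the second is the sampling noise. For $r\notin\Theta$ define
\[
\Nsg(\mu)=\inf\{\nu\ge1:\text{ a $\nu$-certificate exists}\}.
\]
This is finite, since $p=1$ works for large $\nu$. If $p$ is a $\nu$-certificate and $\nu'>\nu$, then $p(\sqrt{\nu/\nu'}\,\cdot)$ is a $\nu'$-certificate. Certificates therefore exist for all $\nu>\Nsg(\mu)$.

\begin{proposition}\label{prop:examples}
Suppose that $q\ge1$ of the gaps equal $\varepsilon>0$, and let $m=d-q$.
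\begin{itemize}
\item[(a)] If the other $m$ gaps are zero, then $\Nsg(\mu)\asymp1\vee\varepsilon^{-2}\log(2+m/q^2)$.
\item[(b)] If $q=\lfloor\sqrt d\rfloor$ and the other $m$ gaps are equally spaced over $[-\varepsilon,0]$, then $\Nsg(\mu)\asymp1\vee\varepsilon^{-2}\log d$.
\end{itemize}
\end{proposition}

\paragraph{Remarks on $\Nsg$.}
\begin{itemize}
\item Take $q=\lfloor\sqrt d\rfloor$ in (a), so that $\Nsg\asymp1\vee\varepsilon^{-2}$, and let $P=N(\mu,\sigma^2I)$. The maximum of $m$ standard normals is $(1+o_P(1))\sqrt{2\log m}$. So if $n,d\to\infty$ with $\sqrt n\,\varepsilon\le0.4\sqrt{\log d}$, the plug-in rule of \citet{KR25} selects a model tied with $r$ with probability tending to one, and its power tends to $\alpha$. That test, and not only its analysis, loses a factor $\log d$.
\item Passing from (a) to (b) only makes tied competitors worse, yet it can multiply the sample complexity by $\log d$. A polynomial can vanish on a tight cluster of gaps but not on a diffuse one.
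\end{itemize}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
For every $\beta\in(0,1)$ there is $K_\beta$ such that, for $K\ge K_\beta$, all $d$, all $\mu$ with $r\notin\Theta$ and all $n>K\Nsg(\mu)$,
\[
\inf_{P\in\Psg[\mu]}P(\psi_K=1)\ge1-\beta .
\]
\end{theorem}

The test need not depend on $\beta$. Choose $K_1<K_2<\cdots$ tending to infinity so that both error bounds for $\psi_{K_i}$ are $\alpha2^{-i}$, and let $\psi_\infty=\max_i\psi_{K_i}$. This test has level $\alpha$, and its power tends to one whenever $n/\Nsg(\mu)\to\infty$. In particular we recover the rate of \citet{KR25}.

\begin{corollary}\label{cor:KR}
Let $C_n'\to\infty$. Uniformly over $\mu$ with $\mu_r-\mu_\star\ge C_n'\sqrt{(1\vee\log|\mathbb C_r|)/n}$, we have $\Nsg(\mu)=o(n)$, and the power of $\psi_\infty$ over $\Psg[\mu]$ tends to one.
\end{corollary}

\subsection{Lower bound}

The next theorem applies to every test, including one designed for the given $\mu$.

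\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there is $c_\gamma>0$ such that, for all $d$, all $\mu$ with $r\notin\Theta$ and all $n\le c_\gamma\Nsg(\mu)$, every test $\psi$ satisfies
\[
\inf_{P\in\Psg[\mu]}P(\psi=1)\le\sup_{P\in\Psg_0}P(\psi=1)+\gamma .
\]
This remains true if both classes are restricted to distributions with independent coordinates.
\end{theorem}

Inverting the tests gives the following statement.

\begin{corollary}
Let $\alpha+\beta<1$. There are $c,K>0$, depending only on $\alpha$ and $\beta$, with these properties. The set of indices accepted by $\psi_K$ covers each element of $\Theta$ with probability at least $1-\alpha$ over $\Psg$. It excludes $r\notin\Theta$ with probability at least $1-\beta$ throughout $\Psg[\mu]$ if $n>K\Nsg(\mu)$. No set with this coverage does so if $n\le c\Nsg(\mu)$.
\end{corollary}

\section{Robust argmin tests}\label{sec:robust}

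We first define a robust estimator of the gaps from the second half of the data. For $V\in[n]$ let $m_{kV}$ be the median of the means of $X_{ir}-X_{ik}$ over $V$ disjoint blocks of size $\lfloor n/V\rfloor$. Given a scale $s>0$, form the intervals $m_{kV}/s\pm\frac12\sqrt{V/n}$. Intersect them for $V=n,n-1,\dots$ as long as the intersection is nonempty, and let $\wh x_k(s)$ be the midpoint of the result. It estimates $(\mu_r-\mu_k)/s$.

\begin{proposition}\label{prop:cov}
Use $\wh\theta_k=\sqrt\nu\,K^{1/4}\,\wh x_k(K^{1/4}\sigma)$ in the weighting step of $\psi_K$. If $n\ge3\log d$, then Theorems~\ref{thm:valid} and~\ref{thm:upper} hold with $\Pcov$ in place of $\Psg$.
\end{proposition}

In this range, then, heavy tails alone cost only a constant. The class $\Pvar$ also allows arbitrary dependence, and there the answer changes. Let $\Nvar(\mu)$ be the infimum of the $\nu\ge1$ for which
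\begin{equation}\label{eq:balance}
\sum_{k:\delta_k>\nu^{-1/2}}(1+\delta_k^2)^{\nu}\;\ge\;\sum_k(1+\delta_k^2)^{-\nu}.
\end{equation}
The left side is nondecreasing in $\nu$ and the right side is nonincreasing. We attain $\Nvar$ by changing the selection step of \citet{KR25}. Let $W(x)=(1+x^2)^{n/24}$.
\begin{enumerate}
\item \textbf{Selection.} Call $k$ a \emph{candidate} at scale $s$ if $\wh x_k(s)>2/\sqrt n$. Put
\[
A(s)=\sum_{k\text{ candidate}}W(\wh x_k(s)),\qquad B(s)=\sum_k1/W(\wh x_k(s)).
\]
Take the largest $s\in\{2^j:j\in\mathbb Z\}$ with $A(s)\ge B(s)$. Draw $\wh k$ from its candidates with probabilities $W(\wh x_k(s))/A(s)$. If no scale qualifies, draw $\wh k\ne r$ uniformly.
\item \textbf{Inference.} Reject if the $t$-statistic of $(X_{ir}-X_{i\wh k})_{i\le n}$ exceeds the normal quantile $z_{1-\alpha}$.
\end{enumerate}
For large $s$ we have $\wh x_k(s)=m_{k1}/s$ and there are no candidates, so the qualifying scales are bounded above. Call this test $\psi_{\rm DA}$. Its only input besides the data is $\alpha$.

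Let $Z_k$ be $X_{1r}-X_{1k}$ standardized to mean zero and variance one. Theorem~2.1 of \citet{KR25} applies to any index chosen independently of the first half. Under $H_0$ it gives
\begin{equation}\label{eq:DA}
P(\psi_{\rm DA}=1)\le\alpha+C\max_{k\ne r}\E\bigl[Z_k^2\min\{1,|Z_k|/\sqrt n\}\bigr].
\end{equation}
Their moment condition is that the last term tends to zero uniformly over the null class.

\begin{theorem}\label{thm:varupper}
For all $\alpha,\beta\in(0,1)$ there is $C_{\alpha,\beta}$ such that, for all $\sigma$, $d$ and $\mu$ with $r\notin\Theta$, and all $n\ge C_{\alpha,\beta}\Nvar(\mu)$,
\[
\inf_{P\in\Pvar[\mu]}P(\psi_{\rm DA}=1)\ge1-\beta .
\]
\end{theorem}

Let $\mathcal Q_0$ be the class of distributions with $r\in\Theta$ for which every $X_{1r}-X_{1k}$, $k\neq r$, has finite positive variance and $\E Z_k^4\le6$. On $\mathcal Q_0$ the last term of \eqref{eq:DA} is $O(n^{-1/2})$. Any test that is DA under the moment condition thus has asymptotic level $\alpha$ on $\mathcal Q_0$.

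\begin{theorem}\label{thm:varlower}
For every $\gamma>0$ there is $c_\gamma>0$ such that, for all $d$, all $\mu$ with $r\notin\Theta$ and all $n\le c_\gamma\Nvar(\mu)$, every test $\psi$ satisfies
\[
\inf_{P\in\Pvar[\mu]}P(\psi=1)\le\sup_{P\in\mathcal Q_0\cap\Pvar}P(\psi=1)+\gamma .
\]
\end{theorem}

In the setting of Proposition~\ref{prop:examples}(a), inequality \eqref{eq:balance} forces $(1+\varepsilon^2)^\nu\ge2\vee(m/q)$, and it holds if $(1+\varepsilon^2)^\nu\ge3+m/q$. Hence
\begin{equation}\label{eq:twolevel}
\Nvar(\mu)\asymp1\vee\frac{\log(2+m/q)}{\log(1+\varepsilon^2)} .
\end{equation}
If $\log d=o(n)$, the hypothesis of Corollary~\ref{cor:KR} also gives $\Nvar(\mu)=o(n)$; see its proof. This recovers the rate in Theorem~4.1 of \citet{KR25} without their tuning parameter. That theorem is stated with no restriction on $d$, but some restriction is needed. Take $\sigma=1$, $q=1$, $\log d\sim n^2$ and $\varepsilon=\min(C_n,n)\sqrt{\log(d)/n}$. Its hypotheses hold, yet \eqref{eq:twolevel} gives $\Nvar\ge cn^2/\log n$. By Theorem~\ref{thm:varlower}, no DA test has nontrivial uniform power there.

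\section{The price of dimension-agnostic validity}\label{sec:price}

One would like a single test with the validity of $\psi_{\rm DA}$ and the power of $\psi_\infty$. There is none, even if power is required only for Gaussian data.

\begin{theorem}\label{thm:price}
Let $\log d\le n$ and $\log d/\log n\to\infty$. Let $\mu$ have $\lfloor\sqrt d\rfloor$ gaps equal to $\varepsilon$ and all other gaps zero. Let $\mathcal G$ be the class of Gaussian distributions with covariance $\sigma^2I$. There is a universal $c>0$ such that, if $n\varepsilon^2\le c\log d/\log n$, every sequence of tests satisfies
\[
\inf_{P\in\mathcal G[\mu]}P(\psi=1)\le\sup_{P\in\mathcal Q_0}P(\psi=1)+o(1).
\]
\end{theorem}

At these means $\psi_\infty$ is consistent as soon as $n\varepsilon^2\to\infty$, by Proposition~\ref{prop:examples}(a).

\section{Conclusion}\label{sec:conclusion}

We have found the sample complexity of excluding a suboptimal model at every mean vector, for both classes of distributions studied by \citet{KR25}. The two answers differ, and the smaller one is incompatible with DA validity.

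The results hold up to constant factors. Our constants are large and chosen for convenience, and we make no claim about practical performance or running time. We have also not determined, at every $\mu$, the best power that a DA test can have against sub-Gaussian alternatives. Theorems~\ref{thm:varupper} and~\ref{thm:price} only bound it.

\appendix
\section{Proofs and technical lemmas}\label{app}

In the three lower bounds, $n$ denotes the total number of observations, which changes only constants. There we take $\mu_r=0$ and negate the data. Coordinate $k$ then has mean $\sigma\delta_k$, and $H_0$ says that coordinate $r$ has the \emph{largest} mean. In each case it suffices to find a mixture of alternatives and a mixture of nulls whose sample laws are close in total variation (TV).

\subsection{Proof of Theorems~\ref{thm:valid} and~\ref{thm:upper}}\label{app:upper}

Assume $n>K$. Here ``with high probability'' means with probability tending to one as $K\to\infty$, uniformly in everything else. We use a fixed number of such events and work on their intersection.

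Let $E_k=|\wh\theta_k-\theta_k|$. The error $\wh\theta_k-\theta_k$ is sub-Gaussian with variance proxy $2/K$. So $\E e^{bE_k^2}\to1$ for each fixed $b>0$, and $P(E_k>1/4)\to0$. Let $a_k\ge0$ be deterministic. Markov's inequality for $\sum a_k(e^{bE_k^2}-1)$ and $\sum a_k\one\{E_k>1/4\}$ shows that, with high probability,
\begin{equation}\label{eq:pilot}
\sum_ka_ke^{bE_k^2}\le2\sum_ka_k,\qquad\sum_ka_k\one\{E_k\le\tfrac14\}\ge\tfrac12\sum_ka_k .
\end{equation}
The rest of the proof uses only \eqref{eq:pilot} and $\mathrm{Cov}(X)\preceq\sigma^2I$.

Given the second half, $Y_{ik}$ has mean $t_k=\theta_k+\zeta$, where $\zeta=\sqrt\nu(\overline X_r^{(2)}-\mu_r)/\sigma$. Since $\E\zeta^2\le1/K$, we have $|\zeta|\le1/20$ with high probability. Put
\[
L(g)=\sum_k\wh w_kg(t_k),\qquad V=\sum_k\wh w_k^2e^{144t_k^2},\qquad M_4=\sum_ke^{-4\theta_k^2}.
\]

\paragraph{Estimation error.}
Condition on the second half. The Hoeffding decomposition is $U_{jk}=\sum_{l=0}^j\binom jlt_k^{j-l}\xi_k^{(l)}$, where $\xi_k^{(l)}$ is the average of $\prod_{i\in S}(Y_{ik}-t_k)$ over $|S|=l$. The vectors $\xi^{(l)}$, $l\ge1$, are centered and mutually uncorrelated. Let $\Sigma\preceq\nu I$ be the covariance of $Y_1$. Then $\xi^{(l)}$ has covariance $\binom nl^{-1}\Sigma^{\circ l}$, where $\circ$ denotes the entrywise power. The Schur product theorem gives $\Sigma^{\circ l}\preceq\nu^lI$, so this covariance is at most $(l/K)^lI$. For $K\ge144$ we obtain
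\[
\mathrm{Var}\Bigl(\sum_k\wh w_kU_{jk}\Bigr)\le\sum_k\wh w_k^2\sum_{l=1}^j\binom jl^2t_k^{2(j-l)}\Bigl(\frac jK\Bigr)^l\le\frac{144}K\sum_k\wh w_k^2\Bigl(|t_k|+\frac{\sqrt j}{12}\Bigr)^{2j}.
\]
Cauchy's estimate gives $|g_j|\le(4e/j)^{j/2}\|g\|_*$ for $j\ge1$. Also
\[
(4e/j)^{j/2}\bigl(|t|+\sqrt j/12\bigr)^j\le(\sqrt e/6)^je^{12|t|\sqrt j}\le2^{-j}e^{72t^2}.
\]
Summing over $j\geq1$, we see that $R=\sup_{g\ne0}|\wh L(g)-L(g)|/\|g\|_*$ has conditional mean at most $12\sqrt{V/K}$. Thus $R\le K^{-1/4}\sqrt V$ with high probability.

\paragraph{Weights.}
From $\theta_k^2-2E_k^2\le2\wh\theta_k^2\le4\theta_k^2+4E_k^2$ and \eqref{eq:pilot} we get $M_4/3\le\wh M\le2M$. Next, $\wh\theta_k|\wh\theta_k|\le\theta_k|\theta_k|+\theta_k^2/2+3E_k^2$, so
\begin{equation}\label{eq:w}
\wh w_k\le e^{1200E_k^2}\times\begin{cases}e^{-200\theta_k^2},&\theta_k\le0,\\ e^{600\theta_k^2},&\theta_k>0.\end{cases}
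\end{equation}
As $144t_k^2\le288\theta_k^2+1$, another use of \eqref{eq:pilot} gives
\begin{equation}\label{eq:V}
V\le2e\Bigl(M_4+\sum_{\theta_k>0}e^{1600\theta_k^2}\Bigr).
\end{equation}

\paragraph{Type I error.}
Under $H_0$, if $\wh\theta_k>0$ then $\wh\theta_k^2\le E_k^2-\theta_k^2$. So \eqref{eq:pilot} gives $T\le2M_4\le6\wh M$. By \eqref{eq:V}, $V\le6e\wh M$, and hence $R\le\wh M^{1/2}$ for large $K$. All $t_k$ are at most $1/20$, so $L(g)\le0$ for every $g$ that the test considers. The test accepts.

\paragraph{Power.}
Let $p$ be a $\nu$-certificate. Let $S_+$ and $S_-$ be the sums on the left and right of \eqref{eq:cert}. We may assume $T\le6\wh M$, since otherwise the test rejects. If $\theta_k>1$ and $E_k\le1/4$, then $\wh w_k\ge e^{225\theta_k^2}$. So \eqref{eq:pilot} gives $\sum_{\theta_k>1}e^{1600\theta_k^2}\le2T\le24M$. By \eqref{eq:V}, $V\le CM$, and hence $R\le\sqrt M$ for large $K$.

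Take $g(x)=(x-1/20)\,p(x-\zeta)$. Its degree is at most $\nu+1\le n$, and it is nonpositive on $(-\infty,1/20]$. Moreover $\|g\|_*\le\|p\|\sup_{u\ge0}(u+1)e^{(u+1)^2-2u^2}\le25\|p\|$. If $\theta_k>1$, then $g(t_k)\ge p(\theta_k)/2$. If $g(t_k)<0$, then $\theta_k<1/10$, and \eqref{eq:w} gives
\[
\wh w_k|g(t_k)|\le e^8e^{1200E_k^2}p(\theta_k)e^{-\theta_k^2}.
\]
Therefore, by \eqref{eq:pilot} and \eqref{eq:cert},
\[
L(g)\ge\tfrac14e^{200}S_+-2e^8S_-\ge100\|p\|\sqrt M>\|g\|_*\bigl(R+\wh M^{1/2}\bigr).
\]
The test rejects.\qed

\subsection{Proof of Proposition~\ref{prop:examples}}

Let $\theta=\sqrt\nu\,\varepsilon$. A certificate can exist only if $\theta>1$.

(a) Since $p(\theta)\le\|p\|e^{\theta^2}$, a certificate requires $qe^{2\theta^2}>\sqrt m$. Conversely, $p(x)=x^2$ is a certificate if $\nu\ge2$ and $\theta^2\ge2+\log(2+m/q^2)$.

(b) The polynomial $p=1$ is a certificate if $e^{\theta^2}>2d$. For the converse we may take $d$ large. Let $L=\lfloor c_1\log d\rfloor$, and suppose that $\theta^2\le c_2L$, where $c_1,c_2$ are small constants. Let $p$ be a certificate with $\|p\|=1$. Then \eqref{eq:cert} gives
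\[
p(\theta)>e^{-2\theta^2},\qquad\sum_{\theta_k\le0}p(\theta_k)\le qe^{2\theta^2}p(\theta).
\]
Cut $[-\theta,0]$ into $2L$ equal intervals. In every second one, choose the $\theta_k$ that minimizes $p$. This gives nodes $x_1,\dots,x_L$ with $|x_i-x_j|\ge|i-j|\theta/(2L)$ and $p(x_i)\le CLd^{-1/2}e^{2\theta^2}p(\theta)$. Their Lagrange basis polynomials are bounded by $C^L$ at $\theta$. Cauchy's estimate with radius $\sqrt L$ gives $|p^{(L)}|/L!\le e^{4L}L^{-L/2}$ on $[-\theta,\theta]$. Interpolation with remainder now yields
\[
p(\theta)\le C^Ld^{-1/2}p(\theta)+\bigl(2e^4\theta/\sqrt L\bigr)^L\le p(\theta)/2+e^{-L}.
\]
This contradicts $p(\theta)>e^{-2\theta^2}$.\qed

\subsection{Proof of Corollary~\ref{cor:KR}}

Let $\delta_\star=\max_k\delta_k$, $\tau=|\mathbb C_r|$, $\rho=C_n\sqrt{\log(d)/n}/(2\sigma)$ and $w(x)=e^{\nu x^2}$. We can choose $1\le\nu=o(n)$ with $\nu\delta_\star^2\ge4$, $w(\delta_\star)>2\tau+5$ and $w(\rho)>2d$. We claim that
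\[
\sum_{\delta_k>\nu^{-1/2}}w(\delta_k)>2\sum_k1/w(\delta_k),
\]
which makes $p=1$ a certificate. The claim is clear if $\delta_\star\ge\rho$. Otherwise fix one best index. It contributes $w(\delta_\star)$ on the left and at most $2$ on the right. Any other index with $\delta_k>\delta_\star/2$ contributes more on the left than on the right. The indices in $\mathbb C_r\cup\{r\}$ contribute at most $2\tau+2$ on the right. All remaining indices have $\delta_k<-\rho$ and contribute at most $1$ in total. This proves the claim.

If $\log d=o(n)$, the same argument applies to $w(x)=(1+x^2)^\nu$ and gives $\Nvar(\mu)=o(n)$.\qed

\subsection{Two lemmas}

\begin{lemma}[\citealp{HNW24}]\label{lem:perm}
Let $P_1,\dots,P_m$ be probability measures with average $\overline P$, and let $D=m^{-1}\sum_k\chi^2(P_k\|\overline P)$. The average of $\bigotimes_kP_{\pi(k)}$ over all permutations $\pi$ is within $\sqrt{2D}$ of $\overline P^{\otimes m}$ in TV.
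\end{lemma}

\begin{proof}
The matrix with entries $m^{-1}\int dP_k\,dP_l/d\overline P$ has eigenvalues $1=\lambda_1\ge\lambda_2\ge\dots\ge0$ and trace $1+D$. The permanent bound of \citet[stated in their Section~1.2]{HNW24} says that the $\chi^2$ divergence of the permutation mixture from $\overline P^{\otimes m}$ is at most $\prod_{i\ge2}(1-\lambda_i)^{-1}-1$. For $D\le1/2$ this is at most $2D$. For $D>1/2$ there is nothing to prove.
\end{proof}

The next lemma replaces a polynomial by a nonnegative one without losing pointwise control on the left.

\begin{lemma}\label{lem:major}
Let $g$ be a real polynomial with no sign change in $(-\infty,2)$, and suppose $|g(z)|\le\Gamma e^{|z|^2/4}$ for all complex $z$. There is a real polynomial $p$ of degree at most $\deg g+1$ with
\[
p\ge|g|\ \text{on }\R,\qquad p(x)\le(2+|x|)\,|g(x)|\ \text{for }x\le1,\qquad\|p\|\le C\Gamma .
\]
\end{lemma}

\begin{proof}
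Assume $g\not\equiv0$ and $g\ge0$ on $(-\infty,2)$. Let $2\le a_1<a_2<\cdots$ be the real zeros of odd order, and set
\[
H(z)=\prod_i(1-z/a_i)^{(-1)^{i+1}},\qquad p=\tfrac12\,g\,(H+1/H).
\]
Then $p$ is a polynomial of degree at most $\deg g+1$. On $\R$ the functions $g$ and $H$ have the same sign away from the zeros of $g$, so $p\ge|g|$.

For $s\in[0,1/2]$ let $\varphi(s)=\log|1-sz|$. Since $\varphi(0)=0$, the quantity $\log|H(z)|=\sum_i(-1)^{i+1}\varphi(1/a_i)$ is a sum of increments of $\varphi$ over disjoint intervals. For real $z\le1$, $\varphi$ is monotone, so $|\log H(z)|\le|\varphi(1/2)|\le\log(2+|z|)$. This gives the second claim.

For nonreal $z$, the function $|1-sz|$ is convex in $s$ and lies between $|\mathrm{Im}\,z|/|z|$ and $1+|z|$. So $\varphi$ first decreases and then increases. Its total decrease and its total increase are each at most $\log\{(1+|z|)^2/|\mathrm{Im}\,z|\}$. Hence $|p(z)|\le(1+|z|)^2|g(z)|/|\mathrm{Im}\,z|$. Now $|p|^{1/2}$ is subharmonic, and the averages of $|\mathrm{Im}\,z|^{-1/2}$ over unit discs are uniformly bounded. Therefore $|p(z)|\le C\Gamma(2+|z|)^2e^{(|z|+1)^2/4}$ for all $z$, which gives the third claim.
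\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We choose noise distributions whose likelihoods are piecewise polynomial in the mean. Any linear functional separating the alternative from the null then yields a certificate. As there is no certificate, convex duality produces a nearby null.

\paragraph{Step 1: noise distributions.}
Let $h(y)=\frac32\phi(y)\,\mathrm{sign}(y)\one\{|y|\le y_0\}$, where $y_0$ is chosen so that $\int yh=1$. This is possible because $\frac32\sqrt{2/\pi}>1$. For an integer $j$ and complex $z$ define
\[
\ell^j_z(y)=\phi(y-j)+(z-j)h(y-j).
\]
It has integral $1$ and first moment $z$. For real $u$ let $j(u)$ be the integer with $u-j(u)\in[-\frac12,\frac12)$, and note that $|j(u)|\le2|u|$. Then $f_u=\ell_u^{j(u)}$ is a density with mean $u$, lying between $\frac14$ and $\frac74$ times $\phi(\cdot-j(u))$.

Write $D(\ell,v)=\int|\ell|^2/f_v$. Since $\int h=0$,
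\begin{equation}\label{eq:D1}
D(\ell_z^{j(v)},v)\le1+9|z-v|^2 .
\end{equation}
If $j\ne j(v)$, then $j^2+v^2\ge1/4$ and $D(\ell_z^j,v)\le4(1+\frac32|z-j|)^2e^{(j-j(v))^2}$. So for a universal $C_0$, in all cases,
\begin{equation}\label{eq:D2}
D(\ell_z^j,v)\le e^{C_0(j^2+|z|^2+v^2)},\qquad D(f_u,v)\le e^{C_0(u^2+v^2)}.
\end{equation}
For integers $j\ge0$ and $0\le i\le n$ put
\[
t_{uj}=e^{-C_1(1+u^2+j^2)},\qquad f_{uji}=f_u+\frac in\,t_{uj}\,(\ell_u^j-f_u),
\]
where $C_1\ge3C_0+1$ is a large universal constant. The negative part of $\ell_u^j$ is at most $|u-j|$ and is supported on $|y-j|\le y_0$, where $f_u\ge e^{-C(1+u^2+j^2)}$. Also $\int e^{(y-u)^2/4}|\ell_u^j|\le e^{C(1+u^2+j^2)}$. So for large $C_1$ every $f_{uji}$ is a density with mean $u$ and $\int e^{(y-u)^2/4}f_{uji}\le C$. These densities, which include $f_u=f_{uj0}$, are therefore sub-Gaussian with a universal variance proxy $\sigma_0^2$. Rescale the data so that $\sigma=\sigma_0$. All products of these densities then belong to $\Psg$.

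Fix a large $A\ge2$ and then a small $\lambda>0$, both depending only on $\gamma$. Put
\[
u_k=\sigma_0\delta_k,\qquad\rho=\sqrt n/\lambda,\qquad\nu=\sigma_0^2\rho^2,\qquad u_A=A/\rho,\qquad J=\{k:\theta_k>A\}.
\]
Then $\theta_k=\rho u_k$, $nu_k^2=\lambda^2\theta_k^2$, $\nu\ge4n+1$ and $u_A\le1/4$. For small $c_\gamma$ we have $\nu<\Nsg(\mu)$, so no $\nu$-certificate exists.

Under the alternative the coordinates are independent. A coordinate $k\in J\cup\{r\}$ has density $f_{u_k}$. For each other $k$ we draw the density at random, once for the whole sample. For each $j\ge0$, with probability $\omega_{kj}=\lambda^2t_{u_kj}^n$, it is $f_{u_kji}$ with $i$ uniform on $\{0,\dots,n\}$. With the remaining probability, which is at least $1/2$, it is $f_{u_k}$. Let $P_k$ be the resulting law of the $n$ observations of coordinate $k$.

Under the null, coordinate $r$ will have density $f_{u_A}$. By \eqref{eq:D1} and Pinsker's inequality, this change costs at most $3A\lambda$ in TV. The other coordinates may then have any densities in
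\[
\mathcal F_0=\{f_{uji}:u\le u_A,\ j\ge0,\ 0\le i\le n\}.
\]
If $J$ is empty we are done, so assume that it is not.

\paragraph{Step 2: a reference measure.}
Let $p\ge0$ have degree at most $4n+1$. Then \eqref{eq:cert} fails. Using $p(0)\le\|p\|$, and $e^{-\theta^2}\le e^{\theta^2}/2$ for $\theta>1$, we get
\begin{equation}\label{eq:nocert}
\sum_{k\in J}p(\theta_k)e^{\theta_k^2}\le2\sum_{k\ne r,\ \theta_k\le1}p(\theta_k)e^{-\theta_k^2}+4\|p\|\sqrt M .
\end{equation}
Taking $p=1$ gives $\sum_Je^{\theta_k^2}\le6M$. In particular $M\ge2$, so $M\le2\sum_{k\ne r}e^{-\theta_k^2}$.

Group the indices $k\ne r$ by the pair $(\lfloor\theta_k\rfloor,j(u_k))$. At most two groups share a value of $\lfloor\theta_k\rfloor$. Let $I$ be a group maximizing $\sum_{k\in I}e^{-\theta_k^2/8}$. Let $b=|I|$, let $v$ be the average of $u_k$ over $I$, and let $x_0=\rho v$. Summing over groups gives $\sum_{k\ne r}e^{-\theta_k^2/4}\le C\sum_Ie^{-\theta_k^2/8}$. As $\theta_k^2\ge x_0^2/2-1$ on $I$, we obtain
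\begin{equation}\label{eq:count}
M+\sum_{k\ne r}e^{-\theta_k^2/4}+\sum_{k\in J}e^{\theta_k^2}\le Cb\,e^{-x_0^2/16}.
\end{equation}

We work in $L^2(f_v^{\otimes n})$, with norm $\|\cdot\|_2$, and identify laws with their densities relative to $f_v^{\otimes n}$. Let $F_k$ be the density of $P_k$. Let $F(\ell)=(\ell/f_v)^{\otimes n}$, so that $\|F(\ell)\|_2^2=D(\ell,v)^n$.

For $k\in I$ we have $j(u_k)=j(v)$ and $|u_k-v|\le1/\rho$. Thus $f_{u_k}/f_v=1+(u_k-v)\tilde h$, where $\tilde h$ does not depend on $k$ and $|\tilde h|\le6$. Use $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, together with $\sum_I(u_k-v)=0$. It follows that the average of $\log F(f_{u_k})$ over $I$ is at least $-36\lambda^2$. By Jensen's inequality,
\begin{equation}\label{eq:floor}
\sum_{k\in I}F_k\ge\tfrac12be^{-36\lambda^2}\ge b/4\qquad\text{pointwise}.
\end{equation}

For $k\ne r$ set $a_k=1$ if $k\in I\cup J$, and $a_k=e^{-\theta_k^2/2}$ otherwise. Set $a_r=0$. By convexity and \eqref{eq:D2},
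\[
\|F_k-1\|_2^2\le D(f_{u_k},v)^n-1+\lambda^2\sum_{j\ge0}t_{u_kj}^n\,e^{C_0n(j^2+u_k^2+v^2)} .
\]
For $k\in I$ this is at most $C\lambda^2$, by \eqref{eq:D1} and $v^2\le2u_k^2+2$. For every $k$ it is at most
\[
e^{C_0\lambda^2(\theta_k^2+x_0^2)}-1+\lambda^2e^{C_0\lambda^2x_0^2}\le C\lambda^2e^{(\theta_k^2+x_0^2)/16}.
\]
Together with \eqref{eq:count}, these bounds give
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_ka_k\|F_k-1\|_2^2\le C\lambda^2b .
\end{equation}

\paragraph{Step 3: duality.}
We claim that $G=\sum_ka_kF_k$ is within $Ce^{-A^2/2}\sqrt b$ of the convex cone generated by $\{F(f):f\in\mathcal F_0\}$. This distance is the supremum of $\langle w,G\rangle$ over all $w$ with $\|w\|_2\le1$ and $\langle w,F(f)\rangle\le0$ for every $f\in\mathcal F_0$. Fix such a $w$, and for $j\ge0$ put
\[
\gamma_k=\langle w,F_k\rangle,\qquad g_j(z)=\int w\,(\ell_z^j)^{\otimes n}.
\]
Then $\gamma_k\le0$ for $k\notin J$, and $\gamma_k=g_{j(u_k)}(u_k)$ for $k\in J$. Each $g_j$ is a real polynomial of degree at most $n$. By \eqref{eq:D2},
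\begin{equation}\label{eq:growth}
|g_j(z)|\le e^{Cn(j^2+|z|^2+v^2)}.
\end{equation}

Let $\kappa=n/\lambda=\lambda\rho^2$. We first show that
\begin{equation}\label{eq:extrap}
|g_j(u_k)|\le2e^{C\kappa(j^2+u_k^2)}|\gamma_k|\qquad\text{for }k\notin J\cup\{r\}.
\end{equation}
Every component of the mixture $F_k$ has a nonpositive inner product with $w$. This gives \eqref{eq:extrap} at once if $j=j(u_k)=0$. Otherwise $j^2+u_k^2\ge1/4$. Write $u=u_k$ and $t=t_{uj}$, and consider
\[
q(s)=\bigl\langle w,F\bigl(f_u+s(\ell_u^j-f_u)\bigr)\bigr\rangle .
\]
This polynomial has degree at most $n$. It satisfies $q(1)=g_j(u)$ and $\sum_{i=0}^n|q(it/n)|\le(n+1)|\gamma_k|/\omega_{kj}$. The Lagrange basis polynomials for the nodes $it/n$ are bounded at $1$ by $(n/t)^n/\{i!(n-i)!\}\le(2e/t)^n$. Hence $|g_j(u)|\le\lambda^{-2}(4e)^nt^{-2n}|\gamma_k|$. Since $\lambda^{-2}\le e^{2\kappa}$, this proves \eqref{eq:extrap}.

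Next we remove the sign changes of $g_j$ to the left of $u_A$. We may ignore any $j$ with $g_j\equiv0$.
\begin{itemize}
\item The polynomial $g_0$ is nonpositive on $[-\frac12,u_A]$. Multiply it by $1-(z/a)^3$ for each real zero $a\le-\frac12$ of odd order. Each factor is at least $1$ on $[0,\infty)$ and has modulus at most $1+8|z|^3\le e^{C|z|^2}$.
\item For $j\ge1$, multiply $g_j$ by $5(z-a)/(1+|a|)$ for each real zero $a<u_A$ of odd order. Each factor is at least $1$ on $[\frac12,\infty)$ and has modulus at most $5(1+|z|)\le e^{C(j^2+|z|^2)}$.
\end{itemize}
The resulting polynomial $\tilde g_j$ has degree at most $4n$ and no sign change in $(-\infty,u_A)$. It satisfies $|\tilde g_j(z)|\le e^{Cn(j^2+|z|^2)}|g_j(z)|$. Also $|\tilde g_j(u_k)|\ge|\gamma_k|$ on $J_j=\{k\in J:j(u_k)=j\}$.

By \eqref{eq:growth}, for small $\lambda$, Lemma~\ref{lem:major} applies to $x\mapsto\tilde g_j(x/\rho)$ with $\Gamma=e^{C\kappa j^2+x_0^2/32}$. Let $p_j$ be the polynomial it provides. Then $p_j(\theta_k)\ge|\gamma_k|$ on $J_j$. By \eqref{eq:count}, \eqref{eq:extrap} and $\kappa u_k^2=\lambda\theta_k^2$,
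\[
\|p_j\|\sqrt M\le Ce^{C\kappa j^2}\sqrt b,\qquad
p_j(\theta_k)e^{-\theta_k^2}\le Ce^{C\kappa j^2}a_k|\gamma_k|\quad(k\ne r,\ \theta_k\le1).
\]
On $J_j$ we have $\theta_k^2\ge A^2/2+\rho^2j^2/8$. Apply \eqref{eq:nocert} to each $p_j$ and sum over $j$:
\[
\sum_{k\in J}|\gamma_k|\le Ce^{-A^2/2}\sum_{j\ge0}e^{-(1/8-C\lambda)\rho^2j^2}\Bigl(\sum_{k\notin J}a_k|\gamma_k|+\sqrt b\Bigr).
\]
The series in $j$ is bounded by a universal constant. For large $A$ the whole factor before the bracket is thus at most one, and
\[
\langle w,G\rangle\le\sum_{k\in J}|\gamma_k|-\sum_{k\notin J}a_k|\gamma_k|\le Ce^{-A^2/2}\sqrt b .
\]
This proves the claim.

Consequently there are $m_0\ge0$ and a finite mixture $Q$ of laws $f^{\otimes n}$, $f\in\mathcal F_0$, with $\|G-m_0Q\|_2\le\epsilon\sqrt b$, where $\epsilon=Ce^{-A^2/2}\le\frac12$. Let $m_a=\sum_ka_k\ge b$ and $\overline F=G/m_a$. Taking the inner product with $1$ gives $|m_0-m_a|\le\epsilon\sqrt b\le m_a/2$. By \eqref{eq:Lambda}, $\|\overline F\|_2\le2$. Therefore
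\begin{equation}\label{eq:close}
\|\overline F-Q\|_2=m_0^{-1}\bigl\|(m_0-m_a)\overline F+G-m_0Q\bigr\|_2\le6\epsilon\sqrt b/m_a .
\end{equation}

\paragraph{Step 4: the two mixtures.}
Form a random set $S\supseteq I\cup J$ by including each $k$ independently with probability $a_k$. The three quantities
\[
|S|,\qquad\sum_{k\in S}\|F_k-1\|_2^2,\qquad\Bigl\|\sum_{k\in S}(F_k-\overline F)\Bigr\|_2^2
\]
have means at most $m_a$, $\Lambda$ and $\Lambda$. For the last one we used $\sum_ka_k(F_k-\overline F)=0$. By Markov's inequality we can fix $S$ so that each is at most four times its bound. Let $m=|S|$ and $F_S=m^{-1}\sum_SF_k$. By \eqref{eq:floor}, $F_S\ge b/(4m)$. With \eqref{eq:Lambda} and \eqref{eq:close} this gives
\begin{align*}
\frac1m\sum_{k\in S}\chi^2(F_k\|F_S)&\le\frac4b\sum_{k\in S}\|F_k-1\|_2^2\le C\lambda^2,\\
m\,\chi^2(Q\|F_S)&\le\frac{4m^2}b\|F_S-Q\|_2^2\le C(\lambda+\epsilon)^2 .
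\end{align*}

For the alternative mixture, permute the coordinates in $S$ uniformly at random. For the null mixture, give these coordinates the law $Q^{\otimes m}$, give coordinate $r$ the density $f_{u_A}$, and leave the others unchanged. These are mixtures over $\Psg[\mu]$ and $\Psg_0$ respectively. By Lemma~\ref{lem:perm} and Pinsker's inequality, their TV distance is at most $C(A\lambda+e^{-A^2/2})$. This is below $\gamma$ if $A$ is large and then $\lambda$ is small.\qed

\subsection{Proof of Proposition~\ref{prop:cov} and Theorem~\ref{thm:varupper}}

\begin{lemma}\label{lem:mom}
Let $P\in\Pvar$ and $\eta=12\sigma/s\le e^{-2}$. Put $x_k=(\mu_r-\mu_k)/s$ and $e_k=|\wh x_k(s)-x_k|$. For $u\ge n^{-1/2}$,
\[
P(e_k>u)\le2\sqrt\eta\,(1+u^2)^{-n/2}.
\]
Consequently $\E[W(e_k)^6\one\{e_k>n^{-1/2}\}]\le4\sqrt\eta$ and $\E W(e_k)^6\le3$.
\end{lemma}

\begin{proof}
With $V$ blocks, each block mean has variance at most $8\sigma^2V/n$. A deviation of the median forces the same deviation in at least half of the blocks. Chebyshev's inequality and a union bound therefore give
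\[
P\bigl(|m_{kV}/s-x_k|>\tfrac y2\sqrt{V/n}\bigr)\le(\eta/y)^V\qquad(y>0).
\]
For $u\le1$ take $V=\lfloor nu^2\rfloor\ge\frac12+nu^2/4$. Outside an event of probability $2\eta^V\le2\sqrt\eta\,e^{-nu^2/2}$, all intervals of index at least $V$ contain $x_k$, and then $e_k\le u$. For $u\ge1$, the event $e_k>u$ implies $|m_{kn}/s-x_k|>u/2$. Its probability is at most $(\eta/u)^n\le(\sqrt2\eta)^n(1+u^2)^{-n/2}$. The moment bounds follow by integrating the tail, since $W(u)^6=(1+u^2)^{n/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
By Section~\ref{app:upper} we only need \eqref{eq:pilot}. Here $\eta=12K^{-1/4}$ and $E_k^2=ne_k^2/\sqrt K$, so $P(E_k>1/4)\to0$ as $K\to\infty$. Since $n\ge3\log d$, all $e_k$ are at most $1$ outside an event of probability $2\sqrt\eta$. If $e_k\le1$, then $e^{bE_k^2}\le\{W(e_k)^6\}^{8b/\sqrt K}$. The last variable is at least $1$, and its mean tends to $1$ by Jensen's inequality. Markov's inequality gives \eqref{eq:pilot} as before.
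\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varupper}]
We use repeatedly that $W(x+y)\le W(x)^2W(y)^2$. Let $K$ be large, and let $s_0$ be the power of two in $[K\sigma,2K\sigma)$. For large $C_{\alpha,\beta}$ there is $\nu\ge1$ satisfying \eqref{eq:balance} with $n\ge400K^3\nu$.

\emph{Weak candidates have little weight at all scales $s\ge s_0$.} Call a candidate weak if $x_k\le n^{-1/2}$. A weak candidate has $e_k>n^{-1/2}$, $|x_k|\le e_k$ and $\wh x_k\le2e_k$. Hence $W(\wh x_k)\le W(e_k)^6W(x_k)^{-2}$. Let $Z=\sum_kW(x_k)^{-2}$. By Lemma~\ref{lem:mom}, the total weight $A'(s)$ of the weak candidates has mean at most $4\sqrt\eta\,Z$.

On the other hand, $1/W(\wh x_k)\ge e^{-1/12}W(x_k)^{-2}$ if $e_k\le n^{-1/2}$. By Markov's inequality, $B(s)\ge Z/3$ with probability at least $1-4\sqrt\eta$. It follows that
\[
P\bigl(A'(s)>\eta^{1/4}B(s)\bigr)\le16\eta^{1/4}.
\]
Summed over the scales $s\ge s_0$, these probabilities total $O(K^{-1/4})$.

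\emph{The scale $s_0$ qualifies.} At this scale $|x_k|\ge|\delta_k|/(2K)$. Bernoulli's inequality gives $W(x_k)\ge(1+\delta_k^2)^{4K\nu}$, and hence
\[
W(\wh x_k)\ge(1+\delta_k^2)^{2K\nu}/W(e_k).
\]
Let $S_+\ge S_-$ be the two sides of \eqref{eq:balance}. The display gives $\E B(s_0)\le3S_-$. If $\delta_k>\nu^{-1/2}$ and $e_k\le n^{-1/2}$, then $k$ is a candidate. Since $(1+\delta_k^2)^\nu\ge2$, its weight is at least $2^K(1+\delta_k^2)^\nu$. By Markov's inequality, $A(s_0)\ge2^{K-1}S_+\ge B(s_0)$ with probability $1-O(K^{-1/2})$.

\emph{Conclusion.} On these events the selected scale $s$ is at least $s_0$. A weak candidate is drawn with conditional probability $A'(s)/A(s)\le A'(s)/B(s)=O(K^{-1/4})$. Otherwise $\sqrt n(\mu_r-\mu_{\wh k})>K\sigma$. Given $\wh k$, the differences in the first half have variance at most $4\sigma^2$. Apply Chebyshev's inequality to their mean and Markov's inequality to their sample variance. The $t$-test then fails to reject with probability $O((1+z_{1-\alpha}^2)/K^2)$. Taking $K$ large finishes the proof.
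\end{proof}

\subsection{Proof of Theorem~\ref{thm:varlower}}

Take $\sigma=1$. We use the noise density $f(y)\propto(1+y^2)^{-3}$, which has variance $1/3$ and kurtosis $9$. The difference of two independent copies has kurtosis $6$. The integral $\int f(y-u)^2/f(y)\,dy$ is an even polynomial in $u$ with constant term $1$. It is therefore at most $(1+u^2)^{C_0}$ for a universal $C_0$.

Fix a small $\epsilon\le1/2$ and let $g=\sqrt{\epsilon/(2n)}$. Round $\delta_k/g$ toward zero to an integer $l_k$, the \emph{level} of $k$. We first reduce to the rounded means $gl_k$. Start from any distribution with these means and variances $1/3$. To each observation, independently with probability $\epsilon/n$, add the vector $(n/\epsilon)(\delta_k-gl_k)_k$. This restores the means $\delta_k$ and raises each variance by at most $1/2$. It changes the law of the sample by at most $\epsilon$ in TV. The same applies after any permutation.

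Let $N_l$ be the number of $k\ne r$ at level $l$. If no positive level is occupied, independent noise with the rounded means is a null, and we are done. Otherwise let $\nu=C'n$ and $b_l=(1+g^2l^2)^{\nu/2}$. Choose $C'$, depending on $\epsilon$, so large that
\[
g>\nu^{-1/2},\qquad\nu\ge8C_0n,\qquad\sum_{l\ge1}b_l^{-1/2}\le\sum_{l\ge1}\frac4{\nu g^2l^2}\le\epsilon .
\]
In particular $b_l\ge4$ for $l\ge1$. For small $c_\gamma$ we have $\nu<\Nvar(\mu)$. So \eqref{eq:balance} fails, which gives
\[
\sum_{l\ge1}N_lb_l^2\le1+\sum_{l\ge1}N_l+\sum_{j\ge0}N_{-j}b_j^{-2}\le\frac12\sum_{l\ge1}N_lb_l^2+2\max_{j\ge0}\frac{N_{-j}}{b_j}.
\]
For a maximizing $j$ we obtain $N_{-j}\ge\sum_{l\ge1}N_lb_lb_j$.

For each occupied level $l\ge1$, we can thus set aside $\lfloor b_lb_j\rfloor$ blocks of $N_l$ coordinates at level $-j$, with all blocks disjoint. Together with the block of coordinates at level $l$, they form the $l$-th family, which has at least $b_lb_j$ blocks. All coordinates in a block share one noise variable. Every other coordinate, including $r$, has its own. These variables are independent with density $f$.

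Under the alternative, one uniformly chosen block of the $l$-th family has mean $gl$ and the rest have mean $-gj$, independently over $l$. This is a random permutation of the rounded means. Under the null, all blocks have mean $-gj$. This null belongs to $\mathcal Q_0\cap\Pvar$. The $\chi^2$ divergence for the $l$-th family is at most
\[
\frac{\{1+g^2(l+j)^2\}^{C_0n}}{b_lb_j}\le(b_lb_j)^{4C_0n/\nu-1}\le b_l^{-1/2}.
\]
By independence the total divergence is at most $e^\epsilon-1$. Choose $\epsilon$ with $\epsilon+\sqrt{e^\epsilon-1}\le\gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:price}}

Take $\sigma=1$. The nulls will be uniform distributions on finite sets. Sampling from such a set without replacement gives a slightly smaller variance for the sample mean, and we use the deficit to randomize the true means.

\paragraph{The nulls.}
Let $N=n^3$, and let $G_1,\dots,G_N$ be independent $N(0,I_d)$ vectors with average $\overline G$. For $v\in\R^d$ let $P_v$ be uniform on the points $v+G_i-\overline G$. It has mean $v$. The kurtosis of a coordinate difference under $P_v$ is $N\|\xi-\bar\xi\|_4^4/\|\xi-\bar\xi\|_2^4$, where $\xi\sim N(0,I_N)$ has coordinate average $\bar\xi$. Both norms are $1$-Lipschitz in $\xi$. By Gaussian concentration, the kurtosis exceeds $6$ with probability at most $Ce^{-c\sqrt N}$. Since $d\le e^n$, with probability $1-o(1)$ we have $P_v\in\mathcal Q_0$ for all $v$ with $v_r=\max_kv_k$.

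Average over the $G_i$. Up to a TV error $n^2/N$, a sample from $P_v$ is distributed as $(v+G_i-\overline G)_{i\le n}$. The residuals about the sample mean are then those of a standard Gaussian sample, and they are independent of that mean. So it suffices to compare the laws of $\sqrt n$ times the sample mean. Under the null this law is $N(\sqrt n\,v,(1-n^{-2})I)$.

\paragraph{The alternative.}
Let $t=\sqrt n\,\varepsilon$, $\epsilon=\lfloor\sqrt d\rfloor/(d-1)$ and $L=\lfloor\log d/(12\log n)\rfloor\to\infty$. For small $c$ we have $t^2\le L/4$. Let $H_j$ be the monic Hermite polynomials orthogonal under $\phi$. The average density of the $d-1$ competing coordinates is
\[
\bar p=(1-\epsilon)\phi+\epsilon\phi(\cdot-t)=\phi\Bigl(1+\epsilon\sum_{j\ge1}t^jH_j/j!\Bigr)\ge\phi/2 .
\]
Lemma~\ref{lem:perm} applies with $D\le2\epsilon(e^{t^2}-1)\to0$. The permutation mixture is therefore within $o(1)$ of $\bar p^{\otimes(d-1)}$.

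\paragraph{A prior on $v$.}
Let $Q=\sum_{j=1}^L(nt)^jH_j/j!$ and $T=4\sqrt{\log d}$. Since $|H_j(z)|\le(|z|+\sqrt j)^j$, for large $n$ we have $|Q|\le n^{3L}\le d^{1/4}$ on $[-T,T]$. Orthogonality gives $\int Q^2\phi\le d^{1/4}$. Hence $\phi(1+\epsilon Q)$, which integrates to one, is positive on $[-T,T]$. By the Cauchy--Schwarz inequality, its normalized restriction to that interval differs from it by $O(d^{-4})$ in $L^1$.

Draw $z_k$, $k\ne r$, independently from this restriction. Set $z_r=T$ and $v=n^{-3/2}z$, so that $v_r$ is the largest coordinate. For the scaled sample mean, coordinate $r$ has law $N(T/n,1-n^{-2})$, which tends to $N(0,1)$ in TV. The other coordinates are independent with a common density $q$.

The kernel $z\mapsto N(z/n,1-n^{-2})$ maps $\phi H_j$ to $n^{-j}\phi H_j$. So $q$ is within $O(d^{-4})$ in $L^1$ of
\[
\tilde q=\phi\Bigl(1+\epsilon\sum_{j=1}^Lt^jH_j/j!\Bigr).
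\]
Moreover,
\[
\int\frac{(\tilde q-\bar p)^2}{\bar p}\le2\epsilon^2\sum_{j>L}\frac{t^{2j}}{j!}\le2\epsilon^2\sum_{j>L}(e/4)^j=o(1/d).
\]
Comparing both $q$ and $\bar p$ with the positive part of $\tilde q$ gives
\[
\int(\sqrt q-\sqrt{\bar p})^2\le2\int|q-\tilde q|+2\int\frac{(\tilde q-\bar p)^2}{\bar p}=o(1/d).
\]
Squared Hellinger distance is subadditive over products, so the TV distance between $q^{\otimes(d-1)}$ and $\bar p^{\otimes(d-1)}$ tends to zero.\qed

\end{document}
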